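\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lind}{L^2\mbox{\rm-ind}_\Gamma}
\renewcommand{\qedsymbol}{$\blacksquare$}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{satz}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{bem}[lem]{Remark}

\begin{document}
\title{A short proof of the $L^2$-$\Gamma$-index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Index theory on coverings goes back to Atiyah \cite{A}. When an elliptic
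operator on a closed manifold is lifted to a regular covering with deck group
$\Gamma$, its null space may become infinite dimensional. Taking traces over a
fundamental domain nevertheless assigns a finite dimension $\dim_\Gamma$ to this
space, and the resulting $\Gamma$-index equals the index on the base.

Suppose now that the base $X$ has even dimension and a cylindrical end
$M\times[0,\infty[$, and that $D$ is a Dirac operator of product form on the end.
Its $L^2$-index was computed by Atiyah, Patodi and Singer \cite{APS}. Vaillant
\cite{Va} extended their formula to the lift $\overline D$ of $D$ to an arbitrary
regular covering:
\begin{equation}\label{main}
\Lind(\overline D)+\frac{h^+_\Gamma-h^-_\Gamma}{2}
=\int_X\widehat A(X)Ch(E/S)+\frac12\,\eta_\Gamma(A).
\end{equation}
Here $\overline D^\pm=\pm\partial_r+A$ over the end, $\eta_\Gamma(A)$ is the
Eta-invariant of Cheeger and Gromov \cite{ChG}, and $h^\pm_\Gamma$ counts the
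extended solutions of $\overline D^\pm$ that are not square integrable. The
difficulty is that $0$ need not be isolated in the spectrum of $A$. That spectrum
can be all of $\R$, and then no exponential weight makes $\overline D$
$\Gamma$-Fredholm.

We give a direct proof of (\ref{main}), with no assumption on $\Gamma$ or on the
spectrum of $A$. The idea is to use different weights on source and target, and
to regard $\overline D^+$ as an operator from $(1+r)L^2$ to $(1+r)^{-1}L^2$. For
every real $\lambda$, the operator $\partial_r+\lambda$ has a fundamental solution
bounded by $1$, and $(1+r)^{-1}$ is square integrable. So $\partial_r+A$ has a
bounded right inverse between these two spaces, whatever the spectrum of $A$ is.
This gives an explicit parametrix for $\overline D^+$, and (\ref{main}) is read
off from the traces of its remainders.

Chapter 2 recalls the $\Gamma$-trace and the formula for an index in terms of a
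parametrix. Chapter 3 collects what we need about functions of Dirac operators.
Chapter 4 contains the proof of (\ref{main}), which is restated there as Theorem
\ref{thm}. Apart from basic functional analysis and interior elliptic estimates,
we quote three things: the formal properties of the $\Gamma$-trace,
selfadjointness and finite propagation speed on complete manifolds, and the local
index theorem on closed manifolds.

The proof in \cite{Va}, carried over to foliations by Antonini \cite{An}, replaces
$\overline D$ by a two-parameter family of nonlocal $\Gamma$-Fredholm operators. It
develops heat kernel estimates and Eta-invariants for this family and then removes
both parameters. A second route, pointed out in \cite{Va}, starts from
Ramachandran's theorem for the boundary value problem \cite{Ra}, itself proved by
the heat equation method, and adds a comparison of null spaces. The proof below
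needs no perturbation of $\overline D$, no boundary value problem and no
$\Gamma$-Fredholm theory. It uses neither off-diagonal heat kernel estimates nor
a large time limit, and the existence of $\eta_\Gamma(A)$ comes out as a
by-product.

Several ingredients are borrowed. The fundamental solution on the cylinder and the
final use of both gradings are from \cite{APS}. Obtaining the Eta-invariant from
the remainders of a parametrix is familiar from the $b$-calculus \cite{Me},
\cite{Pi}. The closest argument is that of Hochs, Wang and Wang \cite{HWW}, who
glue an interior parametrix to the inverse on the cylinder; they require $A$ to be
invertible, or $0$ to be isolated in its spectrum. Enlarging the source space so
that the null space consists of the extended solutions is an idea of Carron
\cite{Ca}. The use of the wave equation follows \cite{CGT} and \cite{Ro}, and the
last step of Proposition \ref{null} is what remains of the comparison of
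dimensions in \cite{Va}. What we add is the pair of weights and a parametrix
adapted to it, which make a spectral gap unnecessary.

\section{Traces on Hilbert $\Gamma$-modules}

This Chapter is purely functional analytic. The group $\Gamma$ is countable.

\subsection{The $\Gamma$-trace and the $\Gamma$-dimension}

A Hilbert $\Gamma$-module is, up to unitary equivalence, a closed invariant
subspace of some ${\mathcal V}\otimes L^2(\Gamma)$, with ${\mathcal V}$ a separable
Hilbert space. A $\Gamma$-operator is an operator commuting with $\Gamma$. For an
orthonormal basis $(v_j)$ of $\mathcal V$, the formula
\begin{equation}\label{trace}
\tr_\Gamma(S)=\sum_j\langle S(v_j\otimes e),v_j\otimes e\rangle
\end{equation}
defines a faithful normal semifinite trace on bounded $\Gamma$-operators,
independent of all choices. For the $L^2$-sections over a $\Gamma$-covering one
takes ${\mathcal V}=L^2(\FF)$, where $\FF$ is a fundamental domain. The
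$\Gamma$-dimension of an invariant subspace is the $\Gamma$-trace of the projection
onto its closure.

A bounded $\Gamma$-operator $S$ is $\Gamma$-trace class if $\tr_\Gamma|S|<\infty$,
and $\Gamma$-Hilbert-Schmidt if $\tr_\Gamma(S^*S)<\infty$. We use the following
standard facts; see \cite[Chapter 1]{Lu} and \cite[Chapter V]{Ta}. The
$\Gamma$-trace class operators form an ideal, which contains the product of any
two $\Gamma$-Hilbert-Schmidt operators. For $S$ in this ideal, (\ref{trace}) holds
and $\tr_\Gamma(BS)=\tr_\Gamma(SB)$ for bounded $\Gamma$-operators $B$. Moreover
$\tr_\Gamma(P_kS)\to\tr_\Gamma(PS)$ if the projections $P_k$ increase to $P$.
Finally, every bounded $\Gamma$-operator $B:\HH_1\to\HH_2$ satisfies
\begin{equation}\label{rank}
\dim_\Gamma\HH_1=\dim_\Gamma\ker B+\dim_\Gamma\im B .
\end{equation}

For a selfadjoint $\Gamma$-operator $A$ we write $E_A(U)$ for the spectral
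projection of a Borel set $U$, and $\HH_A(U)$ for its image. The measure
$\mu_{\Gamma,A}(U)=\dim_\Gamma\HH_A(U)$ satisfies
$\tr_\Gamma h(A)=\int h\,d\mu_{\Gamma,A}$ for bounded integrable $h$.

\subsection{Parametrices and the $\Gamma$-index}

The next lemma is essentially Atiyah's \cite{A}. It does not require a closed range.

\begin{lem}\label{atiyah}
Let $T:\HH_1\supset\dom T\to\HH_2$ be a closed, densely defined $\Gamma$-operator,
and let $Q:\HH_2\to\HH_1$ be a bounded $\Gamma$-operator with image in $\dom T$.
Suppose that
$$QT=1-R_1\quad\mbox{on }\dom T,\qquad TQ=1-R_2,$$
where $R_1,R_2$ are $\Gamma$-trace class. Then $\ker T$ and $\ker T^*$ have finite
$\Gamma$-dimension, and
$$\ind_\Gamma T:=\dim_\Gamma\ker T-\dim_\Gamma\ker T^*=\tr_\Gamma R_1-\tr_\Gamma R_2 .$$
\end{lem}

\begin{proof}
Let $N_1,N_2$ be the projections onto $\ker T$ and $\ker T^*$. Since $R_1N_1=N_1$
and $N_2R_2=N_2$, we have $\tr_\Gamma N_i=\tr_\Gamma(N_iR_i)<\infty$.

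Put $P_1=E_{T^*T}([1/k,k])$ and $P_2=E_{TT^*}([1/k,k])$. By the polar
decomposition, $P_2T=TP_1$ on $\dom T$, and $T$ restricts to a bounded invertible
map $T_k:\im P_1\to\im P_2$. On $\im P_1$ we find
$$T_kP_1R_1=T_k-T_kP_1QT_k=P_2R_2T_k ,$$
so that $\tr_\Gamma(P_1R_1)=\tr_\Gamma(P_2R_2)$. Letting $k\to\infty$ gives
$\tr_\Gamma((1-N_1)R_1)=\tr_\Gamma((1-N_2)R_2)$, which is the claim.
\end{proof}

\section{Functions of Dirac operators}

In this Chapter, $P$ is a formally selfadjoint first order operator whose symbol is
Clifford multiplication, on a complete manifold of dimension at most $n$. We write
$[S]$ for the Schwartz kernel of an operator $S$.

\subsection{Finite propagation speed}\label{secprop}

By \cite{Ch}, $P$ is essentially selfadjoint, and $e^{isP}$ enlarges supports by at
most $|s|$. In particular, the domain of $P$ consists of all $\xi\in L^2$ with
$P\xi\in L^2$ in the sense of distributions.

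Fix $0<\rho<1$. We call $f$ {\it admissible} if $f(0)\neq0$ and
$$f(x)=\int a(s)e^{isx}\,ds,\qquad a\in C_c^\infty(]-\rho,\rho[)\ \mbox{ even}.$$
Such an $f$ is an even Schwartz function, and
\begin{equation}\label{g}
g(x):=\frac{f(0)-f(x)}{x}=-i\int a(s)\int_0^se^{is'x}\,ds'\,ds
\end{equation}
is bounded and odd. These formulas show that $f(P)$ and $g(P)$ enlarge supports by
less than $\rho$. By uniqueness for the wave equation, $f(P)\xi$ depends only on
the restriction of $P$ to the $\rho$-neighborhood of the support of $\xi$.

\subsection{Smoothing operators}

For a Borel function $h$ put $\|h\|_*=\sup_x(1+x^2)^{2n}|h(x)|$.

\begin{lem}\label{smooth}
Let $P$ be lifted from $N$ to a $\Gamma$-covering $\overline N$, let $\overline K$
be the preimage of a compact set $K\subset N$, and let $\|h\|_*<\infty$.
\begin{enumerate}
\item[(a)] The kernel $[h(P)]$ is continuous, and
$|[h(P)](x,x)|\le C\|h\|_*$ for $x\in\overline K$, with $C$ independent of $h$.
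\item[(b)] If $\psi_1,\psi_2$ are bounded invariant bundle endomorphisms vanishing
outside $\overline K$, then $\psi_1h(P)\psi_2$ is $\Gamma$-trace class, with
$\Gamma$-trace $\int_\FF\tr\big(\psi_1(x)[h(P)](x,x)\psi_2(x)\big)\,dx$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b(x)=(1+x^2)^{-n}$. By interior elliptic estimates and the Sobolev embedding,
$b(P)$ maps $L^2$ continuously to $C^1_{\rm loc}$. The evaluation maps
$e_x\xi=(b(P)\xi)(x)$ are therefore bounded on $L^2$ and norm continuous in $x$.
Their norm is $\Gamma$-invariant, hence bounded on $\overline K$. Write
$h=b\,h_1b$, so that $\sup|h_1|=\|h\|_*$. Then $[h(P)](x,y)=e_xh_1(P)e_y^*$, which
gives (a).

The operators $\psi_1b(P)$ and $\psi_2^*b(P)$ are $\Gamma$-Hilbert-Schmidt, because
$\|e_x\|^2$ is integrable over $\FF\cap\overline K$. So
$\psi_1b(P)\cdot h_1(P)\cdot b(P)\psi_2$ is $\Gamma$-trace class. By (\ref{trace}),
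its $\Gamma$-trace is the ordinary trace of its compression to $L^2(\FF)$. This
compression is a product of two ordinary Hilbert-Schmidt operators, and its trace
is $\int_\FF\tr(\psi_1e_xh_1(P)e_x^*\psi_2)\,dx$.
\end{proof}

Admissible functions approximate the Gaussian. Choose an even
$\beta\in C_c^\infty(]-\rho,\rho[)$ with $0\le\beta\le1$ and $\beta=1$ near $0$, and
let $f_t$ be the admissible function with $a(s)=\beta(s)(4\pi t)^{-1/2}e^{-s^2/4t}$.
As $t\to0$, the function $(1-\beta(s))(4\pi t)^{-1/2}e^{-s^2/4t}$ tends to $0$ in
Schwartz space, and so does its Fourier transform. Hence
\begin{equation}\label{approx}
\|f_t-e^{-tx^2}\|_*\to0\qquad(t\to0).
\end{equation}

The heat kernel will enter only through the {\it local index theorem}
\cite[Section 4.1]{BGV}: if $P$ is the Dirac operator of a graded Clifford bundle
$E$ with Clifford connection on a closed oriented manifold $N$ of even dimension,
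then $\str[e^{-tP^2}](x,x)\,d{\rm vol}$ converges uniformly, as $t\to0$, to the top
degree part of $\widehat A(N)Ch(E/S)$. The usual powers of $2\pi i$ are included in
this form.

\subsection{The $\Gamma$-Eta-invariant}

Let $A$ be the lift of a Dirac operator to a $\Gamma$-covering of a closed
manifold, and write $\mu=\mu_{\Gamma,A}$. Lemma \ref{smooth}(b) gives
\begin{equation}\label{growth}
\int_\R(1+\lambda^2)^{-2n}\,d\mu(\lambda)<\infty .
\end{equation}
For $t>0$ put
$$\eta_t=\frac1{\sqrt\pi}\int_t^\infty\tau^{-1/2}\tr_\Gamma(Ae^{-\tau A^2})\,d\tau .$$
The underlying double integral over $\tau$ and $\lambda$ converges absolutely,
since $\pi^{-1/2}\int_t^\infty\tau^{-1/2}|\lambda|e^{-\tau\lambda^2}d\tau\le
e^{-t\lambda^2}$. The $\Gamma$-Eta-invariant is
$\eta_\Gamma(A)=\lim_{t\to0}\eta_t$. We shall prove that this limit exists for the
operator $A$ of the next Chapter, so that no regularisation is needed.

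\section{Manifolds with cylindrical ends}

Let $X=X_0\cup Z$ be an oriented riemannian manifold of even dimension $n$, where
$X_0$ is compact with boundary $M$ and $Z=M\times[0,\infty[$. Let $E=E^+\oplus E^-$
be a graded Clifford bundle with Clifford connection on $X$. All structures are of
product form on $Z$. We fix a $\Gamma$-principal bundle $\overline X\to X$, and mark
lifts by a bar. Neither $\overline X$ nor $\overline M$ has to be connected.

The lifted Dirac operator $\overline D$ will simply be written $D$. Clifford
multiplication by $\partial_r$ identifies $E^+$ with $E^-$ over $Z$, and then
$$D^\pm=\pm\partial_r+A\quad\mbox{on }\overline Z,$$
where $A$ is the Dirac operator of $\overline E^+|_{\overline M}$. We keep the
notation $\mu=\mu_{\Gamma,A}$, and extend the coordinate $r$ by $0$ to
$\overline X_0$. Choose smooth functions $0\le\chi,\phi\le1$ and $w\ge1$ of $r$ with
$$
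\begin{array}{ll}
\chi=0\ \mbox{ for } r\le1,\qquad&\chi=1\ \mbox{ for } r\ge2,\\
\phi=0\ \mbox{ for } r\le3,&\phi=1\ \mbox{ for } r\ge4,\\
w=1\ \mbox{ for } r\le5,&w=r\ \mbox{ for } r\ge6.
\end{array}
$$
The weight $w$ is equivalent to the weight $1+r$ of the Introduction.

\subsection{$\Gamma$-operators on the cylinder}

By the spectral theorem, we may identify $L^2(\overline M,\overline E^+)$ with a
space $L^2(\Omega)$ on which $A$ is multiplication by a real function
$\lambda=\lambda(\omega)$. A section $v$ that is square integrable over bounded
pieces of the cylinder becomes a family of functions $v_\omega(r)$, which we call
its {\it modes}. For two such sections,
\begin{equation}\label{modes}
D^\pm v=u\quad\Longleftrightarrow\quad
(\pm\partial_r+\lambda)v_\omega=u_\omega\ \mbox{ for almost all }\omega,
\end{equation}
in the sense of distributions. Indeed, $A$ is essentially selfadjoint, so the left
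side says that $A\int av\,dr=\int(au\pm a'v)\,dr$ for all test functions $a(r)$,
and it suffices to let $a$ run through a countable dense set.

A bounded Borel family $(K_\lambda)_{\lambda\in\R}$ of operators on
$L^2([0,\infty[)$ acts mode by mode as a bounded operator $K$ on $L^2(\overline Z)$.
In an orthonormal basis $(a_j)$ of $L^2([0,\infty[)$, the matrix entries of $K$ are
Borel functions of $A$. So $K$ is a $\Gamma$-operator.

\begin{lem}\label{modetrace}
If the trace norm $\|K_\lambda\|_1$ is bounded and rapidly decreasing in $\lambda$,
then $K$ is $\Gamma$-trace class and
$\tr_\Gamma K=\int\tr(K_\lambda)\,d\mu(\lambda)$.
\end{lem}

\begin{proof}
The operator $|K|$ belongs to the family $|K_\lambda|$. By (\ref{trace}) and
(\ref{growth}),
$$\tr_\Gamma|K|=\sum_j\int\langle|K_\lambda|a_j,a_j\rangle\,d\mu
=\int\|K_\lambda\|_1\,d\mu<\infty .$$
The same computation for $K$ converges absolutely and gives the formula.
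\end{proof}

Consider the following fundamental solution of $\partial_r+\lambda$:
$$q_\lambda(s)=\begin{cases}
e^{-\lambda s}\,1_{s>0},&\lambda\ge0,\\
-e^{-\lambda s}\,1_{s<0},&\lambda<0,
\end{cases}
\qquad
(G_\lambda u)(r)=\int_0^\infty q_\lambda(r-s)u(s)\,ds .$$
Since $|q_\lambda|\le1$, the Hilbert-Schmidt norm of $w^{-1}G_\lambda w^{-1}$
satisfies
\begin{equation}\label{HS}
\|w^{-1}G_\lambda w^{-1}\|_2\le\int_0^\infty w^{-2}\,dr<\infty
\qquad\mbox{for all }\lambda\in\R .
\end{equation}
The $G_\lambda$ therefore define a bounded $\Gamma$-operator
$G:w^{-1}L^2(\overline Z)\to wL^2(\overline Z)$.

\begin{lem}\label{inverse}
\begin{enumerate}
\item[(a)] $D^+Gu=u$ for all $u\in w^{-1}L^2(\overline Z)$.
\item[(b)] $GD^+v=v$ if $v\in wL^2(\overline Z)$ vanishes for $r\le1$ and
$D^+v\in w^{-1}L^2(\overline Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (\ref{modes}). In (b), it shows that almost every mode of
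$v-GD^+v$ has the form $ce^{-\lambda r}$. If $\lambda\ge0$, this mode vanishes for
$r\le1$. If $\lambda<0$, we use that it lies in $wL^2$. In both cases $c=0$.
\end{proof}

\subsection{The $L^2$-$\Gamma$-index}

We use the definitions of \cite[Section 6.2]{Va}.

\begin{Def}
Let $\ker D^\pm$ be the null space of $D^\pm$ in $L^2$. The space of extended
solutions is
$$\Ext(D^\pm)=\{\xi\mid D^\pm\xi=0,\ \xi\in e^{\delta r}L^2\mbox{ for all }\delta>0\},$$
and its $\Gamma$-dimension is taken in $e^{\delta r}L^2$ for any $\delta>0$. Put
\begin{align*}
\Lind(D)&=\dim_\Gamma\ker D^+-\dim_\Gamma\ker D^-,\\
h^\pm_\Gamma&=\dim_\Gamma\Ext(D^\pm)-\dim_\Gamma\ker D^\pm .
\end{align*}
\end{Def}

We shall see that these dimensions are finite and independent of $\delta$. The
operator to which Lemma \ref{atiyah} will be applied is
$$T=wD^+w,\qquad
\dom T=\{\xi\in L^2(\overline X,\overline E^+)\mid wD^+(w\xi)\in L^2\}.$$
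As the maximal extension of a differential operator, it is closed and densely
defined.

\begin{satz}\label{null}
\begin{enumerate}
\item[(a)] $\dim_\Gamma\ker T=\dim_\Gamma\Ext(D^+)$.
\item[(b)] $\dim_\Gamma\ker T^*=\dim_\Gamma\ker D^-$.
\end{enumerate}
\end{satz}

\begin{proof}
(a) By (\ref{modes}), an element $\xi\in\Ext(D^\pm)$ has modes
$\zeta(\omega)e^{\mp\lambda r}$. The growth condition forces $\zeta=0$ almost
everywhere on $\{\pm\lambda<0\}$. Thus $\|\xi(r)\|_{L^2(\overline M)}$ is
nonincreasing, and $\xi\in wL^2$. Conversely $wL^2\subset e^{\delta r}L^2$, so
$\Ext(D^\pm)$ is exactly the null space of $D^\pm$ in $wL^2$. Multiplication by $w$
is therefore a bounded injection $\ker T\to e^{\delta r}L^2$ with image
$\Ext(D^+)$, and (\ref{rank}) applies.

(b) A section $\alpha\in wL^2$ lies in $w\ker T^*$ if and only if
\begin{equation}\label{orth}
\langle D^+v,\alpha\rangle=0\qquad\mbox{for all }v\in w\dom T .
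\end{equation}
First let $\alpha\in\ker D^-$, and put $\psi_R=1-\chi(r/R)$. For $v\in w\dom T$, the
section $\psi_Rv$ lies in the domain of $D$, so
$$0=\langle D^+(\psi_Rv),\alpha\rangle
=\langle\psi_RD^+v,\alpha\rangle+\langle w\psi_R'\cdot w^{-1}v,\alpha\rangle .$$
The function $w\psi_R'$ is bounded uniformly in $R\ge1$ and vanishes for $r\le R$.
Letting $R\to\infty$ gives (\ref{orth}). Hence $w^{-1}\ker D^-\subset\ker T^*$.

Conversely, let $\alpha\in wL^2$ satisfy (\ref{orth}). Compactly supported $v$ show
that $\alpha\in\Ext(D^-)$. So $\alpha$ has modes $\zeta(\omega)e^{\lambda r}$, with
$\zeta=0$ where $\lambda>0$. Next take $v=\chi(r)v_0$ with $v_0\in\ker A$. Then
$v\in wL^2$ and $D^+v=\chi'v_0$, and (\ref{orth}) shows that $\zeta=0$ also where
$\lambda=0$.

For $\epsilon>0$, define a bounded $\Gamma$-operator
$$B_\epsilon:\ker T^*\to\HH_A(]-\epsilon,0[),\qquad
B_\epsilon(w^{-1}\alpha)=E_A(]-\epsilon,0[)\int_0^1\alpha(r)\,dr .$$
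If $B_\epsilon(w^{-1}\alpha)=0$, then $\zeta=0$ wherever $\lambda>-\epsilon$, so
$\alpha$ decays exponentially. Thus
$\ker B_\epsilon\subset w^{-1}\ker D^-\subset\ker T^*$, and (\ref{rank}) gives
$$\dim_\Gamma\ker D^-\le\dim_\Gamma\ker T^*
\le\dim_\Gamma\ker D^-+\mu(]-\epsilon,0[).$$
By (\ref{growth}), $\mu$ is finite on bounded sets. So the last term tends to $0$
with $\epsilon$.
\end{proof}

\subsection{The $L^2$-$\Gamma$-index theorem}

We can now state the main result.

\begin{theo}[$L^2$-$\Gamma$-index theorem]\label{thm}
The spaces $\ker D^\pm$ and $\Ext(D^\pm)$ have finite $\Gamma$-dimension, the
invariant $\eta_\Gamma(A)$ exists, and
$$\Lind(D)=\int_X\widehat A(X)Ch(E/S)
+\frac12\big(\eta_\Gamma(A)+h^-_\Gamma-h^+_\Gamma\big).$$
Moreover $h^+_\Gamma+h^-_\Gamma=\dim_\Gamma\ker A$.
\end{theo}

It will follow from an exact formula for $\ind_\Gamma T$. For an even Schwartz
function $f$ put
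$$\sigma_f(\lambda)=\frac1{2\pi}\int_\R\frac{\lambda}{\lambda^2+y^2}\,
f\big(\sqrt{\lambda^2+y^2}\big)\,dy\quad(\lambda\ne0),\qquad
\sigma_f(0)=\frac{f(0)}2 .$$
Since $\int|\lambda|(\lambda^2+y^2)^{-1}dy=\pi$, we have
\begin{equation}\label{sigma}
|\sigma_f(\lambda)|\le\tfrac12\|f\|_*(1+\lambda^2)^{-2n}.
\end{equation}

\begin{satz}\label{exact}
The null spaces of $T$ and $T^*$ have finite $\Gamma$-dimension, and for every
admissible $f$
\begin{equation}\label{formula}
f(0)\ind_\Gamma T=\int_\FF(1-\phi)\str[f(D)](x,x)\,dx+\int_\R\sigma_f\,d\mu .
\end{equation}
\end{satz}

\begin{proof}
We may assume $f(0)=1$. With $g$ as in (\ref{g}) we then have $Dg(D)=1-f(D)$. The
operator $f(D)$ preserves the grading, and $g(D)$ reverses it.

\smallskip
{\it The parametrix.} Define
$$Q=g(D)(1-\phi)+\chi G\phi\ :\
w^{-1}L^2(\overline X,\overline E^-)\to wL^2(\overline X,\overline E^+).$$
This is a bounded $\Gamma$-operator. Lemma \ref{inverse}(a) and $\chi\phi=\phi$ give
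\begin{equation}\label{right}
D^+Q=1-f(D)(1-\phi)+\chi'G\phi .
\end{equation}
Now let $v\in w\dom T$. We commute $D^+$ past $\phi$ and apply Lemma
\ref{inverse}(b) to $\phi v$:
\begin{align*}
QD^+v&=g(D)\big(D^+(1-\phi)v+\phi'v\big)+\chi G\big(D^+\phi v-\phi'v\big)\\
&=v-f(D)(1-\phi)v+(g(D)-\chi G)\phi'v .
\end{align*}
The section $g(D)\phi'v$ is supported in $2\le r\le5$, and $D^+$ maps it to
$(1-f(D))\phi'v$. By Lemma \ref{inverse}(b), it equals $\chi G(1-f(D))\phi'v$. Hence
\begin{equation}\label{left}
QD^+v=v-f(D)(1-\phi)v-\chi Gf(D)\phi'v .
\end{equation}
The image of $f(D)(1-\phi)$ is supported in $r\le5$, where $w=1$. So (\ref{right})
and (\ref{left}) show that $w^{-1}Qw^{-1}$ maps $L^2$ into $\dom T$, and is a
parametrix for $T$ with remainders
\begin{align*}
R_1&=f(D)(1-\phi)+w^{-1}\chi Gf(D)\phi'&&\mbox{on }L^2(\overline X,\overline E^+),\\
R_2&=f(D)(1-\phi)-\chi'G\phi w^{-1}&&\mbox{on }L^2(\overline X,\overline E^-).
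\end{align*}
By Lemma \ref{atiyah}, it remains to show that each summand is $\Gamma$-trace
class and to compute its $\Gamma$-trace.

\smallskip
{\it The interior terms.} Lemma \ref{smooth}(b) applies to
$f(D)(1-\phi)=1_{r\le5}f(D)(1-\phi)$. The difference of its $\Gamma$-traces on
$\overline E^+$ and $\overline E^-$ is the first integral in (\ref{formula}).

\smallskip
{\it The second term of $R_2$.} The operator $\chi'G_\lambda\phi w^{-1}$ has kernel
$\chi'(r)q_\lambda(r-s)\phi(s)/w(s)$, supported where $s\ge r+1$. It vanishes for
$\lambda\ge0$. For $\lambda<0$ it has rank one, norm at most $Ce^{-|\lambda|}$, and
trace $-\int\chi'\phi/w\,dr=0$. By Lemma \ref{modetrace}, this term is
$\Gamma$-trace class with $\Gamma$-trace $0$.

\smallskip
{\it The second term of $R_1$.} By Section \ref{secprop}, we may compute
$f(D)\phi'$ on the full cylinder $\overline M\times\R$. There $D$ acts on modes as
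$$P_\lambda=\begin{pmatrix}0&\lambda-\partial_r\\ \lambda+\partial_r&0\end{pmatrix},
\qquad P_\lambda^2=\lambda^2-\partial_r^2 .$$
So $f(D)$ acts on modes as convolution with the even function $k_\lambda$ given by
$$\int k_\lambda(s)e^{-isy}\,ds=f\big(\sqrt{\lambda^2+y^2}\big).$$
Finite propagation speed for $P_\lambda$ shows that $k_\lambda$ is supported in
$[-1,1]$. By Plancherel, $\|k_\lambda\|_{L^2}$ is bounded and rapidly decreasing in
$\lambda$.

Let $F_\lambda$ be the operator with kernel $F_\lambda(s,r)=k_\lambda(s-r)\phi'(r)$.
This kernel is supported in $[2,5]^2$, where $w=\chi=1$. The term in question thus
acts on modes as
$$K_\lambda=\chi\,(w^{-1}G_\lambda w^{-1})\,F_\lambda ,$$
a product of two Hilbert-Schmidt operators. By (\ref{HS}) we have
$\|K_\lambda\|_1\le C\|k_\lambda\|_{L^2}$. Since $\int\phi'=1$,
$$\tr K_\lambda=\iint q_\lambda(r-s)k_\lambda(s-r)\phi'(r)\,ds\,dr
=\int_\R q_\lambda(s)k_\lambda(s)\,ds .$$
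For $\lambda=0$ this is $\frac12\int k_0=f(0)/2$. For $\lambda\neq0$ the Fourier
transform of $q_\lambda$ is $(\lambda+iy)^{-1}$, whose even part is
$\lambda/(\lambda^2+y^2)$. Plancherel then gives $\tr K_\lambda=\sigma_f(\lambda)$.
By Lemma \ref{modetrace}, this term is $\Gamma$-trace class and contributes the
second integral in (\ref{formula}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Choose $\rho$ below the injectivity radius of $X$. We put $f=f_t$ in
(\ref{formula}) and let $t\to0$. The left side tends to $\ind_\Gamma T$.

Let $D'$ be the Dirac operator on the closed double of $\{r\le5\}\subset X$. The
second copy of $E$ carries the opposite grading and Clifford action, and is glued
on by Clifford multiplication with $\partial_r$. Let $x\in\overline X$ have $r\le4$,
and let $x'$ be its image in the first half of the double. The $\rho$-balls around
$x$ and $x'$ are isomorphic, together with all structures. By Section
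\ref{secprop}, Lemma \ref{smooth}(a) and (\ref{approx}),
$$[f_t(D)](x,x)=[f_t(D')](x',x')=[e^{-tD'^2}](x',x')+o(1),$$
uniformly in $x$. The top degree part of $\widehat A(X)Ch(E/S)$ vanishes on $Z$,
where this form is pulled back from $M$. By the local index theorem, the first
integral in (\ref{formula}) therefore tends to
$$I:=\int_X\widehat A(X)Ch(E/S).$$

In the second integral, (\ref{approx}), (\ref{growth}) and (\ref{sigma}) allow us to
replace $f_t$ by $e^{-tx^2}$, with an error $o(1)$. For $\lambda\neq0$,
$$\sigma_{e^{-tx^2}}(\lambda)
=\frac\lambda{2\pi}\int_\R\int_t^\infty e^{-\tau(\lambda^2+y^2)}\,d\tau\,dy
=\frac1{2\sqrt\pi}\int_t^\infty\tau^{-1/2}\lambda e^{-\tau\lambda^2}\,d\tau ,$$
and the value at $\lambda=0$ is $\frac12$. The second integral is thus
$\frac12(\eta_t+\dim_\Gamma\ker A)+o(1)$.

Since all other terms converge, so does $\eta_t$. Using Proposition \ref{null}, we
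obtain
\begin{equation}\label{plus}
\dim_\Gamma\Ext(D^+)-\dim_\Gamma\ker D^-
=I+\tfrac12\big(\eta_\Gamma(A)+\dim_\Gamma\ker A\big),
\end{equation}
and both dimensions on the left are finite.

Finally, exchange the roles of $E^+$ and $E^-$. This changes the sign of the local
supertrace, and hence of $I$. As $D^-=-(\partial_r-A)$, it also replaces $A$ by
$-A$. So (\ref{plus}) becomes
\begin{equation}\label{minus}
\dim_\Gamma\Ext(D^-)-\dim_\Gamma\ker D^+
=-I+\tfrac12\big(-\eta_\Gamma(A)+\dim_\Gamma\ker A\big),
\end{equation}
again with finite dimensions. The left sides of (\ref{plus}) and (\ref{minus}) are
$h^+_\Gamma+\Lind(D)$ and $h^-_\Gamma-\Lind(D)$. The difference of the two equations
is the index formula, and their sum is $h^+_\Gamma+h^-_\Gamma=\dim_\Gamma\ker A$.
\end{proof}

\begin{bem}
In the displayed statement of the theorem in \cite[Section 6.3]{Va}, the terms
$h^+_\Gamma$ and $h^-_\Gamma$ are interchanged. This is a misprint: the formula
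reached at the end of the proof there has the signs of Theorem \ref{thm}, and so
does the one in \cite{An}. As a check, let $\Gamma$ be trivial and let $X$ be a disc
with a cylindrical end, with the Dolbeault operator. By Liouville's theorem,
$\Ext(D^+)$ consists of the constants and $\Ext(D^-)=0$. The $L^2$-index and the
Eta-invariant vanish, and $I=\frac12$. So the formula reads
$0=\frac12+\frac12(h^--h^+)$, with $h^+=1$ and $h^-=0$.
\end{bem}

\end{document}
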